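\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EV}{\mathbb E}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\dta}{\mathit{DTA}}
\newcommand{\pha}{\mathit{PHA}}

\begin{document}

\title{Online Submodular Maximization under Arbitrary Matroids\\ and Free Disposal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Submodular maximization asks for a feasible set of high value when elements have diminishing returns.
We study the online variant with a monotone objective and a matroid constraint.
Elements arrive in adversarial order, and an accepted element may later be discarded, but a rejected or discarded element never returns.
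A deterministic rule that exchanges elements once the gain passes a fixed threshold is $\frac14$-competitive.
Better ratios were known for uniform and partition matroids, but not for matroids in general.

We give a randomized polynomial-time algorithm that is $0.296$-competitive for every matroid.
This closes about two thirds of the gap between $\frac14$ and the ratio of $0.3178$ known for partition matroids.
The algorithm applies a threshold rule to a tentative solution in which some elements are secretly placeholders.
New elements uncover these secrets one coin at a time, and the thresholds are adjusted accordingly.
\end{abstract}

\section{Introduction}

Many selection tasks combine diminishing returns with a structural constraint.
A team gains less from a skill that it already has, and its members must fill distinct roles.
Such tasks are modeled by maximizing a monotone submodular function over the independent sets of a matroid.
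When the candidates appear over time, no constant guarantee is possible with irrevocable decisions.
It is therefore common to allow \emph{free disposal}: an algorithm may drop elements that it accepted earlier, but it cannot recall them \citep{BFS15,CHJ17}.

The standard approach is an exchange threshold.
\citet{BuRo23} use this idea for online matching and coalition formation, where their \emph{dissolution threshold algorithm} breaks up a pair only for a new pair that is heavier by a factor of~$\tau$.
The dissolved weights then form a geometric series, which can be charged to the final solution.
For submodular objectives, the corresponding accounting goes as follows.
The elements that were ever accepted are worth at most $\frac{\tau}{\tau-1}$ times the final solution, and the rejected elements of an optimal solution add at most $\tau$ times the final solution.
The sum of these factors is minimized at $\tau=2$, which gives the competitive ratio of $\frac14$ due to \citet{ChKa15}.

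\citet{CHJ17} show that this ratio is optimal for deterministic algorithms that only perform improving exchanges.
They also show that randomization achieves $0.3178$ on partition matroids.
Their algorithm randomizes separately within each part, and a general matroid has no such parts.
To our knowledge, $\frac14$ has remained the best published ratio for arbitrary matroids.

One might try to draw the threshold at random, as is done for linear objectives \citep{AsKl09,ELSW13}.
The difficulty is that the marginal value of a new element depends on what the algorithm has accepted.
Hence, even an instance that is fixed in advance can react to the random choices and keep its marginal values just below the threshold in use.

We show that $\frac14$ can nevertheless be beaten by a wide margin: there is a randomized polynomial-time algorithm that is $0.296$-competitive for every matroid.
It maintains an independent set of tentative elements.
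Each of them carries a sequence of secret coins and is truly accepted only if all of its coins show heads.
Otherwise, it is a \emph{placeholder}.
When a new element passes the threshold of a tentative element, one coin of the latter is turned over.
Tails exposes a placeholder, and the new element takes its position.
Heads makes it more likely that the element is real, and its threshold goes up.

The benefit comes from an asymmetry.
Exposing a placeholder can only increase the marginal value of the new element.
At the same time, it identifies a position at which the true solution does not hold the tentative element, so that an exchange tends to be cheap.
The price is that thresholds move up and down as coins are uncovered.
We define them so that uncovering a coin leaves the thresholds of all other elements unchanged in expectation, and we show that this suffices against an optimal solution that is fixed in advance.

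\section{Related Work}

We first discuss submodular maximization and then the origins of our techniques.

\subsection{Submodular Maximization under Matroid Constraints}

Offline, a ratio of $1-\frac1e$ is achievable in polynomial time \citep{CCPV11}.
The online model with free disposal was introduced by \citet{BFS15}.
The streaming algorithms of \citet{ChKa15} and \citet{CGQ15} also work in this model and are $\frac14$-competitive for all matroids.

Closest to our paper is the work of \citet{CHJ17}.
Besides their algorithm for partition matroids, they give a deterministic algorithm for uniform matroids whose ratio tends to $0.3178$ as the rank grows.
They also prove that no deterministic algorithm exceeds $0.382$ on partition matroids.
We adopt their device of weighing an element by its marginal value with respect to all previously accepted elements, including the discarded ones.

\citet{FLN22} obtain $0.3178$ for arbitrary matroids in the single-pass streaming model, and \citet{HMM26} show that $0.31857$ cannot be reached with memory near-linear in the rank.
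That streaming algorithm stores a dependent set and rounds a fractional solution at the end of the stream.
It therefore does not apply online, where the solution must be feasible at all times.
Under random arrival and without disposal, \citet{ABH26} recently obtained the optimal ratio of $\frac1e$ for every matroid.

\subsection{Threshold Rules and Online Algorithms}

The dissolution thresholds of \citet{BuRo23} go back to streaming algorithms for weighted matching \citep{FKM05,McGr05}.
They are optimal among deterministic algorithms for linear objectives under several matroid constraints \citep{Vara11}.
Randomly shifted thresholds improve on them for the buyback problem \citep{AsKl09} and for matching \citep{ELSW13}.
In those problems, weights do not depend on earlier decisions.

Three further ingredients have precedents.
A reference set that contains elements which were never selected appears in secretary algorithms \citep{BIKK07}.
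Random updates that preserve a fractional vector in expectation underlie swap rounding \citep{CVZ10}.
Finally, one term of our potential is the best weight that remains after a contraction, a quantity that \citet{KlWe12} use for matroid prophet inequalities.

\section{Preliminaries}

In this section, we describe the model.
We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\setminus\{e\}$, and $y^+$ for $\max\{y,0\}$.

\subsection{Submodular Functions and Matroids}

Let $N$ be a finite set of \emph{elements} and $f\colon 2^N\to\mathbb R_{\ge0}$.
The \emph{marginal value} of $e$ with respect to $X$ is $f(e\mid X):=f(X+e)-f(X)$.
We assume that $f$ is \emph{monotone} and \emph{submodular}, i.e., $f(e\mid X)\ge f(e\mid Y)\ge0$ whenever $X\subseteq Y$.
We may assume $f(\emptyset)=0$, because a guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$.

The feasible sets are the independent sets of a matroid on $N$ with rank function $r$.
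We write $\spn(X):=\{e\colon r(X+e)=r(X)\}$.
Loops can be rejected on arrival, so we assume that there are none.
If $B$ is independent and $B+b$ is not, then $B+b$ contains a unique circuit $C$, and $B-z+b$ is independent for every $z\in C-b$.

\subsection{Online Selection and Competitive Analysis}

An instance consists of the function, the matroid, and an arrival order $e_1,\dots,e_n$ of $N$.
It is fixed before the algorithm makes its random choices.
For $X\subseteq N$, we denote by $X_{<e}$ the set of elements of $X$ that arrive before $e$.

An \emph{online algorithm with free disposal} produces independent sets $S_0=\emptyset,S_1,\dots,S_n$ with $S_i\subseteq S_{i-1}+e_i$.
It does not know $n$.
As in the model of \citet{CHJ17}, it may query the value and the independence of any set of elements that have arrived.
Let $\OPT$ be the maximum value of an independent set.
The algorithm is \emph{$c$-competitive} if $\EV[f(S_n)]\ge c\cdot\OPT$ on every instance.

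\section{Weighted Sets as Online Solutions}\label{sec:weights}

In this section, we separate the decision to accept an element from the decision of what to discard.
Let $X\subseteq N$.
The \emph{weight} of $a\in X$ is $w_X(a):=f(a\mid X_{<a})$.
For $y>0$, let $X^y:=\{a\in X\colon w_X(a)\ge y\}$.
We denote by $W(X)$ the maximum weight of an independent subset of $X$.
Since the greedy algorithm finds such a subset,
\begin{equation}\label{eq:layers}
W(X)=\int_0^\infty r(X^y)\,dy.
\end{equation}
For $e\notin X$, the \emph{exchange cost} $\theta(e,X)$ is the largest $y>0$ with $e\in\spn(X^y)$, or $0$ if there is no such $y$.

\begin{lemma}\label{lem:weights}
Let $X\subseteq N$.
\begin{enumerate}
\item[(a)] If $b$ arrives after all elements of $X$, then $W(X+b)=W(X)+(f(b\mid X)-\theta(b,X))^+$.
Moreover, $\theta(e,X+b)\ge\theta(e,X)$ for all $e\notin X+b$.
\item[(b)] If $B$ is independent, then $\sum_{z\in B\cap X}w_X(z)+\sum_{z\in B\setminus X}\theta(z,X)\le W(X)$.
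\item[(c)] For every $O\subseteq N$, it holds that $f(O)\le f(X)+\sum_{o\in O}f(o\mid X_{<o})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), adding $b$ does not change the weights of the earlier elements.
Hence, each set $X^y$ can only grow, and its rank increases by one precisely if $\theta(b,X)<y\le f(b\mid X)$.
Both statements follow, the first by~\eqref{eq:layers}.

For (b), the elements of $B$ whose summand is at least $y$ form an independent subset of $\spn(X^y)$.
So there are at most $r(X^y)$ of them, and we integrate over $y$.

For (c), monotonicity and submodularity give $f(O)\le f(X\cup O)\le f(X)+\sum_{o\in O}f(o\mid X)$ and $f(o\mid X)\le f(o\mid X_{<o})$.
\end{proof}

The next lemma allows us to design algorithms that build a set $R$ without regard to feasibility.

\begin{lemma}\label{lem:reduction}
Suppose that an online procedure decides irrevocably, at the arrival of each element, whether to add it to a set $R$.
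Then an online algorithm with free disposal can maintain an independent set $S$ with $f(S)\ge W(R)$.
\end{lemma}

\begin{proof}
When $b$ is added to $R$, add it to $S$.
If this creates a circuit, remove an element of minimum weight from the circuit.
Weights never change, so $S$ is always a maximum weight basis of $R$.
By submodularity, $f(S)=\sum_{a\in S}f(a\mid S_{<a})\ge\sum_{a\in S}w_R(a)=W(R)$.
\end{proof}

Our benchmark is the threshold rule in this notation.

\begin{definition}[Dissolution threshold algorithm]
For $\tau>1$, the \emph{dissolution threshold algorithm} ($\tau$-$\dta$) adds an arriving element $b$ to $R$ if $b\notin\spn(R)$ or $f(b\mid R)>\tau\,\theta(b,R)$.
\end{definition}

The known ratio of $\frac14$ for $2$-$\dta$ will be a special case of our main theorem.

\section{Thresholds with Placeholders}

In this section, we define our algorithm and bound its competitive ratio.
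We first allow exact computation of expectations, and remove this assumption in Section~\ref{sec:poly}.

\subsection{The Algorithm}

The algorithm has three parameters: a real $k>0$, a probability $q\in(0,1)$, and an integer $L\ge0$.
For every \emph{stage} $j\in\{0,\dots,L\}$, we set
\[
u_j:=q^{L-j}\qquad\text{and}\qquad \gamma_j:=\left(\frac{q}{1+(1-q)k}\right)^{L-j}.
\]
Both sequences increase in $j$ and end at $1$, and $\gamma_j\le u_j$.
In addition, we define
\[
\beta:=1+\frac{u_0}{k},\qquad
\Gamma:=\left(1+\frac{k}{u_0}\right)\left(1+\frac{\gamma_0}{k}\right),\qquad
p_j(m,t):=\beta\big(\gamma_jm+(1-\gamma_j)t\big).
\]

The algorithm maintains an independent set $B$ of \emph{tentative} elements, a stage $j(z)$ for each $z\in B$, and a vector $x\in[0,1]^N$.
Initially, $B=\emptyset$ and $x=0$.
The entry $x_e$ is the probability that $e$ belongs to $R$, given the coins uncovered so far.
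Let $X$ be a random set that contains each element $e$ independently with probability $x_e$.
For each element $e$ that has arrived, we set
\[
m_e:=\EV[f(e\mid X_{<e})]\qquad\text{and}\qquad t_e:=\EV[\theta(e,X-e)].
\]
In the second expression, weights are computed for the set $X-e$.
The \emph{price} of $z\in B$ is
\[
P_z:=p_{j(z)}(m_z,t_z).
\]
These quantities always refer to the current vector $x$.
The price plays the role of the dissolution threshold.
As the stage grows, it relies less on the exchange cost of $z$ and more on the weight of $z$ itself.

To \emph{admit} an arriving element $b$, we take the smallest $j$ with $p_j(m_b,t_b)\ge m_b$.
It exists because $p_L(m_b,t_b)=\beta m_b$.
We add $b$ to $B$ and set $j(b):=j$ and $x_b:=u_j$.
We then flip $L-j$ independent coins for $b$, each showing heads with probability $q$, and keep them face down.
If all of them show heads, we add $b$ to $R$.
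Otherwise, $b$ is a \emph{placeholder}.
The coins that are face down, and the set $R$, are used only to maintain the solution as in Lemma~\ref{lem:reduction}.

\begin{definition}[Placeholder algorithm]\label{def:pha}
The \emph{placeholder algorithm} ($\pha$) processes an arriving element $b$ as follows.
If $B+b$ is independent, it admits $b$.
Otherwise, let $C$ be the circuit in $B+b$.
\begin{enumerate}
\item Let $z$ be an element of minimum price in $C-b$.
If $m_b\le P_z$, then \emph{reject} $b$ and stop.
\item If $j(z)=L$ or $m_z\le t_z$, then \emph{replace} $z$: remove $z$ from $B$ without changing $x_z$, admit $b$, and stop.
\item Otherwise, \emph{test} $z$ by turning over its next coin.
If it shows heads, increase $j(z)$ by one, set $x_z:=u_{j(z)}$, and return to Line~1.
If it shows tails, set $x_z:=0$, remove $z$ from $B$, admit $b$, and stop.
\end{enumerate}
\end{definition}

Each element is tested at most $L$ times, so the algorithm terminates.
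Note that leaving $B$ is not the same as being discarded: an element of $R$ stays in the true solution until Lemma~\ref{lem:reduction} removes it.
For $L=0$ and $k=1$, there are no coins, $P_z=2m_z$, and $\pha$ coincides with $2$-$\dta$.

\subsection{Competitive Analysis}

We call the sequence of test outcomes so far the \emph{record}.
On a fixed instance, the record determines $B$, the stages, and $x$.
It therefore also determines which coin is turned over next.
Consequently, conditioned on the record, the coins that are face down are independent and show heads with probability $q$.
An admitted element with no uncovered tails and stage $j$ has $L-j$ such coins.
Hence, \emph{conditioned on the record, $R$ has the same distribution as $X$}.

We set $V:=\EV[W(X)]$ and $F:=\EV[f(X)]$.
Like $m_e$ and $t_e$, these are functions of $x$.
Our first lemma describes how they change.

\begin{lemma}\label{lem:updates}
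Consider the processing of an element $b$.
\begin{enumerate}
\item[(a)] The update of $x_z$ in a test of $z$ leaves $V$, $F$, and all $m_e$ and $t_e$ unchanged in expectation.
It does not change $m_z$ and $t_z$ at all.
If the coin shows tails, then $m_b$ does not decrease.
\item[(b)] Admitting $b$ at stage $j$ increases $F$ by $u_jm_b$ and $V$ by at least $u_j(m_b-t_b)$.
For the elements $e$ that have arrived, it does not change $m_e$ and does not decrease $t_e$.
It does not change $t_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the quantities is an affine function of $x_z$ when the other entries are fixed.
A test at stage $j$ moves $x_z$ from $u_j$ to $u_{j+1}$ with probability $q$ and to $0$ otherwise, and $qu_{j+1}=u_j$.
By definition, $m_z$ and $t_z$ do not depend on $x_z$.
By submodularity, $m_b$ is non-increasing in $x_z$.
This proves~(a).

For (b), all elements with a positive entry in $x$ arrived before $b$.
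So the admission adds $b$ as the last element of $X$, independently with probability $u_j$.
The statements follow from the definitions and Lemma~\ref{lem:weights}(a).
\end{proof}

Next, we collect the identities behind the choice of prices.
An element of $B$ at stage $j$ contributes $u_jm+(1-u_j)t$ to the expectation of the left side in Lemma~\ref{lem:weights}(b).
We split a multiple of this contribution into the price and a remainder
\[
\varphi_j(m,t):=(1+k)\beta\big(u_jm+(1-u_j)t\big)-p_j(m,t).
\]
We also set $\lambda:=\Gamma-(1+k)\beta$.

\begin{lemma}\label{lem:algebra}
The following statements hold for all $m,t\ge0$.
\begin{enumerate}
\item[(a)] If $j<L$, then $\varphi_j(m,t)=q\,\varphi_{j+1}(m,t)+(1-q)k\,p_j(m,t)$.
\item[(b)] If $j=L$ or $m\le t$, then $\varphi_j(m,t)\le k\,p_j(m,t)$.
\item[(c)] Each $\varphi_j$ is non-decreasing in $t$, and $\lambda\ge0$.
\item[(d)] If $p_i(m,t)\le m$ for all $i<j$, then $\varphi_j(m,t)+\lambda u_j(m-t)-u_jm\ge km$.
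\end{enumerate}
\end{lemma}

\begin{proof}
We can write
\[
p_j(m,t)=\beta\big(t+\gamma_j(m-t)\big)\qquad\text{and}\qquad
\varphi_j(m,t)=\beta\big(kt+((1+k)u_j-\gamma_j)(m-t)\big).
\]
Statement (a) follows from $qu_{j+1}=u_j$ and $q\gamma_{j+1}=(1+(1-q)k)\gamma_j$.
Statement (b) follows from
\[
\varphi_j(m,t)-k\,p_j(m,t)=(1+k)\beta(u_j-\gamma_j)(m-t).
\]

Let $G_j(m,t):=\varphi_j(m,t)+\lambda u_j(m-t)-u_jm$.
By the definitions of $\Gamma$ and $\beta$, we have $\Gamma u_0=\beta(k+\gamma_0)$ and $\beta k=k+u_0$.
Therefore,
\begin{equation}\label{eq:Gzero}
G_0(m,t)=\beta kt+(\Gamma u_0-\beta\gamma_0)(m-t)-u_0m=(\beta k-u_0)m=km.
\end{equation}

For (c), the coefficient of $t$ in the linear function $\varphi_j$ is $\varphi_j(0,1)$.
It is $0$ for $j=L$, and it is non-negative for smaller $j$ by (a) and backward induction.
Evaluating~\eqref{eq:Gzero} at $(0,1)$ gives $\lambda u_0=\varphi_0(0,1)\ge0$.

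For (d), statement (a) and $qu_{i+1}=u_i$ give $G_i=qG_{i+1}+(1-q)k\,p_i$.
If $G_i(m,t)\ge km$ and $p_i(m,t)\le m$, then $qG_{i+1}(m,t)\ge km-(1-q)km=qkm$.
So (d) follows from~\eqref{eq:Gzero} by induction.
\end{proof}

We are ready for the main theorem.
Its proof uses a potential with two main parts.
The first shows that the exchanges pay for everything that is ever accepted.
The second shows that the prices pay for the elements of an optimal solution.

\begin{theorem}\label{thm:main}
For every monotone submodular function and every matroid, $\pha$ is $\frac1\Gamma$-competitive.
\end{theorem}

\begin{proof}
Fix an instance and an independent set $O$ with $f(O)=\OPT$.
At any point of the execution, let $O^-$ contain the elements of $O$ whose processing is complete, and let $O^+:=O\setminus O^-$.
Call a set $I$ \emph{compatible} if $I\cap O^+=\emptyset$ and $I\cup O^+$ is independent.
We define
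\begin{align*}
\Phi&:=\lambda V-F+\sum_{z\in B}\varphi_{j(z)}(m_z,t_z),\\
D&:=\max\Big\{\sum_{z\in I}P_z\colon I\subseteq B\text{ is compatible}\Big\},\\
\Psi&:=\Phi+D-\sum_{o\in O^-}m_o.
\end{align*}
Initially, $\Psi=0$.
We will show that $\Psi$ never decreases in expectation.

By a \emph{step}, we mean one of three operations during the processing of an element $b$: an admission when $B+b$ is independent, a replacement in Line~2, or a test in Line~3 together with the admission that follows tails.
Expectations in the next two claims are conditioned on the record before the step.
Unless stated otherwise, $m_b$, $m_z$, $t_z$, and $P_z$ denote the values before the step.
If the step is a replacement or a test, then $m_b>P_z$ by Line~1.

\begin{claim}\label{cl:phi}
No step decreases $\Phi$ in expectation.
\end{claim}

\begin{proof}
Consider first the admission of $b$ at stage $j$, and let $m$ and $t$ be the values of $m_b$ and $t_b$ at that moment.
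By Lemmas~\ref{lem:updates}(b) and~\ref{lem:algebra}(c), the term $\lambda V-F$ increases by at least $\lambda u_j(m-t)-u_jm$, and the summands of the other tentative elements do not decrease.
The new summand is $\varphi_j(m,t)$.
By the choice of $j$ and Lemma~\ref{lem:algebra}(d), the admission increases $\Phi$ by at least $km$.
This settles the first kind of step.

In a replacement, we additionally lose the summand of $z$.
By Lemma~\ref{lem:algebra}(b), it is at most $kP_z\le km_b$.

Finally, consider a test of $z$ at stage $j$.
By Lemma~\ref{lem:updates}(a) and linearity, the update of $x_z$ leaves all terms of $\Phi$ other than the summand of $z$ unchanged in expectation.
After heads, the summand of $z$ becomes $\varphi_{j+1}(m_z,t_z)$.
After tails, it disappears, and the admission contributes at least $km_b$, because $m_b$ has not decreased.
So the expected change is at least
\[
q\,\varphi_{j+1}(m_z,t_z)+(1-q)km_b-\varphi_j(m_z,t_z)=(1-q)k(m_b-P_z)\ge0,
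\]
where the equality is Lemma~\ref{lem:algebra}(a).
\end{proof}

\begin{claim}\label{cl:dual}
No step decreases $D$ in expectation.
\end{claim}

\begin{proof}
Let $I\subseteq B$ be a compatible set of maximum total price.
By Lemma~\ref{lem:updates}, an admission does not decrease the price of any other element, and the update in a test of $z$ preserves the expected price of every element other than $z$.
This settles the first kind of step.
It also settles replacements and tests if $z\notin I$.

Now let $z\in I$, and let $K:=\spn((I-z)\cup O^+)$.
Since $z\notin K$ and $z\in\spn(C-z)$, there is an element $g\in(C-z)\setminus K$.
The set $I-z+g$ is compatible.
If $g\ne b$, then $g\in B$ and $P_g\ge P_z$ by the choice of $z$.
In this case, $I-z+g$ also has maximum total price and avoids $z$, so the previous argument applies.

It remains to consider $g=b$.
The expected total price of $I-z$ does not decrease.
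We extend this set by an element of price at least $P_z$ in every outcome.
If $z$ is tested at stage $j$ and the coin shows heads, we keep $z$.
Its new price is $p_{j+1}(m_z,t_z)\ge p_j(m_z,t_z)$, because a test only takes place if $m_z>t_z$.
In all other outcomes, $b$ is admitted and we take $b$.
By the admission rule and Lemma~\ref{lem:updates}, its price is at least $m_b>P_z$.
\end{proof}

\begin{claim}\label{cl:opt}
When the processing of $o\in O$ is complete, moving $o$ from $O^+$ to $O^-$ increases $D$ by at least the current value of $m_o$.
\end{claim}

\begin{proof}
Let $Z:=\{z\in B\colon P_z\ge m_o\}$.
If $o$ was admitted, then $o\in Z$.
If it was rejected, then $C-o\subseteq Z$.
In both cases, $o\in\spn(Z)$.
Let $I\subseteq B$ be a compatible set of maximum total price before the move, and let $K:=\spn(I\cup(O^+-o))$.
Since $I\cup O^+$ is independent, we have $o\notin K$.
Hence, there is an element $g\in Z\setminus K$.
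The set $I+g$ is compatible after the move, and its total price exceeds that of $I$ by $P_g\ge m_o$.
\end{proof}

By Lemma~\ref{lem:updates}, a step leaves $\sum_{o\in O^-}m_o$ unchanged in expectation.
The number of steps is bounded, so Claims~\ref{cl:phi}, \ref{cl:dual}, and~\ref{cl:opt} imply that $\EV[\Psi]\ge0$ at the end of the execution.

At that point, $O^+=\emptyset$ and therefore $D=\sum_{z\in B}P_z$.
For each $z\in B$, the event $z\in X$ has probability $x_z=u_{j(z)}$ and is independent of both $X_{<z}$ and $X-z$.
Taking expectations in Lemma~\ref{lem:weights}(b) thus gives
\[
\sum_{z\in B}\big(x_zm_z+(1-x_z)t_z\big)\le V.
\]
By the definition of $\varphi_j$, it follows that
\[
\Phi+D\le\lambda V-F+(1+k)\beta V=\Gamma V-F.
\]
Taking expectations in Lemma~\ref{lem:weights}(c) gives $F+\sum_{o\in O}m_o\ge\OPT$.
Together, $\Psi\le\Gamma V-\OPT$ holds for every final record.
Finally, $V$ is the expectation of $W(R)$ conditioned on the record.
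With Lemma~\ref{lem:reduction}, we conclude that
\[
\EV[f(S_n)]\ge\EV[W(R)]=\EV[V]\ge\frac{\OPT}{\Gamma}.\qedhere
\]
\end{proof}

It remains to choose the parameters.
For $L=0$ and $k=1$, we recover $\Gamma=4$.
A single coin already helps: for $L=1$ and $k=q=\frac12$, we have $u_0=\frac12$ and $\gamma_0=\frac25$, and thus $\Gamma=\frac{18}5$.
More coins give our main bound.

\begin{corollary}\label{cor:main}
With $k=0.4$, $q=0.99$, and $L=100$, the algorithm $\pha$ is $\frac1{3.378}$-competitive for every matroid.
\end{corollary}

\begin{proof}
We have $u_0=0.99^{100}>0.366$ and $\gamma_0=(0.99/1.004)^{100}<0.2456$.
Hence,
\[
\Gamma<\left(1+\frac{0.4}{0.366}\right)\left(1+\frac{0.2456}{0.4}\right)<3.378.\qedhere
\]
\end{proof}

\subsection{Polynomial Running Time}\label{sec:poly}

The algorithm performs polynomially many steps, but it relies on the expectations $m_e$ and $t_e$.
These can be estimated by sampling, without knowledge of $n$ or $\OPT$.
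The loss can be made smaller than the difference between $\frac1{3.378}$ and $0.296$.
We defer the error analysis to Appendix~\ref{app:sampling}.

\begin{theorem}\label{thm:poly}
There is a randomized online algorithm with free disposal that is $0.296$-competitive for every monotone submodular function and every matroid.
It processes the $i$th element with a number of operations and oracle queries that is polynomial in $i$.
\end{theorem}

\section{Conclusion}

\begin{table}
\caption{Competitive ratios for monotone submodular maximization with free disposal.}\label{tab:results}
\centering
\medskip
\begin{tabular}{lcc}
\toprule
 & Partition matroids & Arbitrary matroids\\
\midrule
Fixed threshold \citep{ChKa15} & $0.25$ & $0.25$\\
Randomization within parts \citep{CHJ17} & $0.3178$ & --\\
Placeholders with one coin (Theorem~\ref{thm:main}) & $0.277$ & $0.277$\\
Placeholders with $100$ coins (Theorem~\ref{thm:poly}) & $0.296$ & $0.296$\\
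\bottomrule
\end{tabular}
\end{table}

We have shown that randomization beats the ratio of $\frac14$ for online submodular maximization on every matroid.
Table~\ref{tab:results} compares our bounds with earlier ones.
The algorithm is still a threshold rule.
What changes is that its thresholds are computed from partial information about its own decisions.

We have not determined the optimal competitive ratio.
In particular, it remains open whether $0.3178$ is achievable for all matroids.
Further tuning of our parameters will hardly help.
If $u_0$ is fixed and $L$ grows, then $\gamma_0$ tends to $u_0^{1+k}$, and a numerical minimization of the resulting expression for $\Gamma$ gives about $3.374$.

It would also be interesting to find out whether a deterministic algorithm can beat $\frac14$.
By the bound of \citet{CHJ17}, such an algorithm would have to make exchanges that do not increase its current value.
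Finally, placeholders may be useful for non-monotone objectives, or for settings in which one new element displaces several old ones.

\appendix
\section{Estimating the Prices}\label{app:sampling}

In this appendix, we show that $\pha$ tolerates sampling errors.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Fix the parameters of Corollary~\ref{cor:main} and a constant $\epsilon>0$.
While processing $e_i$, we draw a new \emph{batch} of $s_i:=\lceil i^8/\epsilon^2\rceil$ independent samples of $X$ before every execution of Line~1 and before every admission.
We estimate $m_e$ and $t_e$ for all $i$ elements that have arrived by their averages over the batch.
All comparisons use the most recent estimates.
For each sample, weights and exchange costs can be computed with polynomially many queries.
At most $Li+2$ batches are drawn for $e_i$, so the running time is as claimed.

The samples are generated from $x$ with fresh randomness, and we include them in the record.
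Conditioned on this extended record, $R$ is still distributed as $X$, and Lemma~\ref{lem:updates} still holds.
We define $\Psi$ with the exact values of all quantities, as before.

Let $\Delta$ be the largest absolute error of the $2i$ estimates of a batch.
Every weight and every exchange cost is at most the value of some singleton, and hence lies in $[0,\OPT]$.
So each estimate has standard deviation at most $\OPT/\sqrt{s_i}$, and the conditional expectation of $\Delta$ is at most $2i\,\OPT/\sqrt{s_i}\le2\epsilon\,\OPT/i^3$.
The expected sum of $\Delta$ over all batches is therefore at most
\[
\sum_{i\ge1}(Li+2)\,\frac{2\epsilon\,\OPT}{i^3}\le4(L+2)\,\epsilon\,\OPT.
\]

The proof of Theorem~\ref{thm:main} uses the decisions of the algorithm only through the following inequalities.
\begin{enumerate}
\item The element $z$ in Line~1 satisfies $P_z\le P_g$ for all $g\in C-b$.
This is used in Claims~\ref{cl:dual} and~\ref{cl:opt}.
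\item It holds that $m_b\le P_z$ at a rejection, and $m_b\ge P_z$ otherwise.
This is used in all three claims.
\item It holds that $m_z\le t_z$ at a replacement with $j(z)<L$, and $m_z\ge t_z$ at a test.
This is used in Claims~\ref{cl:phi} and~\ref{cl:dual}.
\item At an admission at stage $j$, it holds that $p_j(m_b,t_b)\ge m_b$, and $p_h(m_b,t_b)\le m_b$ for all $h<j$.
This is used in all three claims.
\end{enumerate}
With estimates, each of these holds up to an additive error of $2\beta\Delta$, where $\Delta$ belongs to the batch on which the decision is based.
In each claim, including its applications of Lemma~\ref{lem:algebra}(b) and~(d), at most $L+4$ of these inequalities are added up, with non-negative coefficients that are bounded in terms of $k$, $q$, and $L$.
Hence, there is a constant $c=c(k,q,L)$ such that the expected total loss in $\Psi$ is at most $c$ times the expected sum of $\Delta$ over all batches.

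The bound $\Psi\le\Gamma V-\OPT$ at the end of the execution does not depend on the decisions.
We obtain
\[
\EV[f(S_n)]\ge\frac{1-4c(L+2)\epsilon}{\Gamma}\,\OPT.
\]
Since $\frac1\Gamma>\frac1{3.378}>0.296$, a sufficiently small constant $\epsilon$ proves the theorem.
\end{proof}

\end{document}
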